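\documentclass{article}

\usepackage[round]{natbib}
\usepackage{times}
\usepackage{amsmath,amssymb}

\def\ar{\leftarrow}
\def\rar{\rightarrow}
\def\mh{\mathcal{H}}
\def\no{\mathit{not}}
\def\FLP{\mathit{FLP}}
\def\FT{\mathit{FT}}
\def\val{\mathit{val}}
\def\rk{\mathit{rank}}

\title{Two Dialects of Answer Set Programming:\\ A Short Proof of Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The language of the solver {\sc clingo} and the ASP-Core language define
stable models by means of different reducts. Harrison and Lifschitz showed
that a program has the same stable models in both languages provided that its
recursive aggregates are free of negation. Their proof converts the program to
a normal form and obtains the two inclusions separately, from eleven lemmas.
We give a direct proof of the same theorem that takes about a page. It rests
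on one observation: if a proper subset of a model satisfies either reduct,
then it can be enlarged to a proper subset that satisfies both.
\end{abstract}

\section{Introduction}

Two accounts of aggregates are in common use in answer set programming. The
ASP-Core standard \citep{cal20} follows \citet{fab04,fab11}, whose reduct
discards the rules with false bodies and leaves the other rules intact. The
solver {\sc clingo} \citep{geb15} follows \citet{fer05} and \citet{tru12},
whose reduct replaces false subformulas by~$\bot$. The resulting stable models
are called FLP-stable and FT-stable respectively, and in general they differ.

\citet{har19} proved that they do not differ if every aggregate involved in
recursion is free of negation. Their argument first rewrites the program as a
set of ``simple rules,'' a step justified by the infinitary logic of
here-and-there. It then introduces a graph on ground atoms, with two kinds of
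critical edges and two notions of tightness. Each notion of tightness is shown
to give one inclusion between the two classes of stable models; this part
takes eleven lemmas. Finally, the graph on ground atoms is related to the
predicate dependency graph of the program.

This paper proves the theorem, with the same hypothesis and the same
conclusion, from the definitions alone. The idea is as follows. A model~$I$
fails to be stable when some proper subset~$J$ of~$I$ satisfies the reduct.
Rank the atoms by the number of predicates on which they depend, find the
lowest rank at which $J$ differs from~$I$, and put back into~$J$ all atoms
of~$I$ above that rank. The new set is still a proper subset of~$I$, and it
satisfies \emph{both} reducts, whichever of them $J$ satisfied. Thus the two
inclusions are obtained at once. No rewriting of the program is needed, and
the only graph used is the one that appears in the statement of the theorem.

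Sections~\ref{sec:syntax}--\ref{sec:theorem} review the definitions and the
theorem of \citet{har19}. The new proof consists of
Sections~\ref{sec:lemma} and~\ref{sec:proof}. The sources of its ideas are
discussed in Section~\ref{sec:related}.

\section{Syntax of Programs}\label{sec:syntax}

{\sl Terms} are built from numerals, symbolic constants, variables and the
symbols $\mathit{inf}$, $\mathit{sup}$ by applying symbolic constants as
function symbols and by using the operations $+$, $-$, $\times$, $/$. Terms
with no variables and none of these operations are {\sl precomputed}.

An {\sl atom} $p(t_1,\dots,t_n)$ consists of a symbolic constant and a tuple
of terms; its {\sl predicate symbol} is~$p/n$. There are two kinds of
{\sl literals}. A {\sl symbolic} literal is an atom, possibly preceded
by~$\no$. An {\sl arithmetic} literal is a comparison $t_1\prec t_2$ of two
terms, with $\prec$ among $=$, $\neq$, $<$, $>$, $\leq$, $\geq$. An
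{\sl aggregate atom} is an expression
\begin{equation}\label{eq:agg}
\alpha\{{\bf t}:{\bf L}\}\prec s
\end{equation}
in which $\alpha$ is one of $\mathit{count}$, $\mathit{sum}$, $\mathit{min}$,
$\mathit{max}$, the tuple $\bf t$ consists of terms, the tuple $\bf L$
consists of literals, and $s$ is a term. An {\sl aggregate literal} is an
aggregate atom, possibly preceded by~$\no$. It is {\sl positive} if $\no$ does
not occur in it at all, either in front or inside~$\bf L$.

A {\sl program} consists of finitely many {\sl rules}
\[
H_1\lor\cdots\lor H_k\ar B_1\land\cdots\land B_m\qquad(k,m\geq 0).
\]
The members $H_i$ of the {\sl head} are atoms, and the members $B_j$ of the
{\sl body} are literals or aggregate literals. A variable is {\sl global} in a
rule if it has an occurrence there outside braces.

\section{Stable Models of Infinitary Formulas}

\subsection{Formulas}

Fix a set of propositional atoms. {\sl Formulas} are generated from these
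atoms in finitely many stages. At each stage we may form the conjunction or
the disjunction of any set, finite or infinite, of formulas from earlier
stages, and the implication between any two such formulas. The empty
disjunction is written~$\bot$, and $F\rar\bot$ is written~$\neg F$.

An {\sl interpretation} is a set of atoms, namely those regarded as true, and
satisfaction ($\models$) is classical. Two interpretations {\sl agree} on an
atom if it belongs to both or to neither.

In the rest of this section, $I$ is an interpretation, and $\mh$ is a set of
implications $G\rar H$ in each of which $H$ is a disjunction of atoms. We call
such an implication {\sl active} if $I\models G$.

\subsection{FLP-Stable Models}

The {\sl FLP-reduct} $\FLP(\mh,I)$ consists of the active members of~$\mh$.
If $I$ is an inclusion-minimal model of $\FLP(\mh,I)$ then it is an
{\sl FLP-stable model} of~$\mh$.

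\subsection{FT-Stable Models}

For a formula~$F$, define $F^I$ by recursion:
\begin{itemize}
\item for an atom $a$, the formula $a^I$ is $a$ if $a\in I$, and $\bot$
otherwise;
\item in a conjunction or disjunction, the operation is applied to every
member;
\item $(F_1\rar F_2)^I$ is $F_1^I\rar F_2^I$ if $I\models F_1\rar F_2$, and
$\bot$ otherwise.
\end{itemize}
The {\sl FT-reduct} $\FT(\mh,I)$ is $\{F^I : F\in\mh\}$. If $I$ is an
inclusion-minimal model of $\FT(\mh,I)$ then it is an {\sl FT-stable model}
of~$\mh$.

Every atom of $F^I$ occurs in~$F$. We also need the standard fact that
\begin{equation}\label{eq:basic}
\text{if $I\models F$ then $I\models F^I$, and otherwise $F^I$ is
unsatisfiable.}
\end{equation}
It is proved by induction on~$F$. The case of an atom is immediate, the reduct
of an implication that is false in~$I$ is~$\bot$, and in the remaining cases
it suffices to apply the induction hypothesis to the immediate subformulas.

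\subsection{Comparison}\label{sec:comparison}

Each of the two reducts is satisfied by~$I$ iff $I$ is a model of~$\mh$. So
stable models of both kinds are models, and a model is stable iff none of its
proper subsets satisfies the corresponding reduct.

Suppose that $I$ is a model of~$\mh$ and that $J\subseteq I$. Then
\begin{align}
J\models\FLP(\mh,I)&\quad\text{iff}\quad
 J\models G\rar H\ \text{ for all active $G\rar H$ in $\mh$},
 \label{eq:flp}\\
J\models\FT(\mh,I)&\quad\text{iff}\quad
 J\models G^I\rar H\ \text{ for all active $G\rar H$ in $\mh$}.
 \label{eq:ft}
\end{align}
Line~\eqref{eq:flp} repeats the definition. For~\eqref{eq:ft}, note that the
members of $\FT(\mh,I)$ are the formulas $G^I\rar H^I$. Those that come from
inactive implications are always true, by~\eqref{eq:basic}. Moreover, $H^I$
and $H$ have the same truth value in~$J$, since they differ only in atoms
outside~$I$.

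\section{Semantics of Programs}

\subsection{Terms and Instances}

A partial function $\val$ evaluates variable-free terms to precomputed terms,
and the terms in its domain are {\sl well-formed}. Comparisons refer to a
fixed total order on values. Each aggregate name~$\alpha$ denotes a
function~$\widehat\alpha$ from sets of tuples of precomputed terms to
precomputed terms. \citet{har19} specify these ingredients, but our proof
works for any choice of them.

An {\sl instance} of a rule is obtained by substituting precomputed terms for
its global variables so that, outside braces, all terms become well-formed and
all arithmetic literals become true.

\subsection{Translations $\tau$ and $\tau_1$}

Both translations produce formulas whose atoms have precomputed arguments.
Both turn a symbolic literal $p({\bf t})$ with well-formed arguments into
$p(\val({\bf t}))$, and $\no\ p({\bf t})$ into $\neg p(\val({\bf t}))$.

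Let $E$ be an aggregate atom~\eqref{eq:agg} in an instance of a rule. Let $A$
be the set of those substitutions~$r$ of precomputed terms for the variables
of~$E$ that make all terms in ${\bf t}:{\bf L}$ well-formed and all arithmetic
literals in $\bf L$ true. For $r\in A$, write $C_r$ for the conjunction of the
translations of the symbolic literals in~${\bf L}r$. A set $\Delta\subseteq A$
{\sl justifies}~$E$ if
$\widehat\alpha(\{\val({\bf t}r):r\in\Delta\})\prec\val(s)$. Define
\begin{align}
\tau E&=\bigwedge_{\Delta\text{ does not justify }E}
 \Big(\bigwedge_{r\in\Delta}C_r\rar\bigvee_{r\in A\setminus\Delta}C_r\Big),
 \label{eq:tau}\\
\tau_1E&=\bigvee_{\Delta\text{ justifies }E}
 \Big(\bigwedge_{r\in\Delta}C_r\land
 \bigwedge_{r\in A\setminus\Delta}\neg C_r\Big).
 \label{eq:tau1}
\end{align}
The literal $\no\ E$ is translated as $\neg\tau E$ and $\neg\tau_1E$
respectively.

An instance of a rule is translated as the implication $G\rar H$, where $G$ is
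the conjunction of the translations of the symbolic and aggregate literals in
its body, and $H$ is the disjunction of the translations of the atoms in its
head. The sets $\tau\Pi$ and $\tau_1\Pi$ collect these implications over all
instances of the rules of a program~$\Pi$. By definition, $\Pi$ takes its
{\sl FT-stable models} from~$\tau\Pi$ and its {\sl FLP-stable models}
from~$\tau_1\Pi$.

As Harrison and Lifschitz observe, $\tau$ can serve for both purposes. Indeed,
for an interpretation~$M$, let $\Delta_M=\{r\in A:M\models C_r\}$. The
implication in~\eqref{eq:tau} is false in~$M$ exactly when $\Delta=\Delta_M$,
and the conjunction in~\eqref{eq:tau1} is true in~$M$ exactly when
$\Delta=\Delta_M$. So each of $\tau E$, $\tau_1E$ is true in~$M$ iff
$\Delta_M$ justifies~$E$. Corresponding members of $\tau\Pi$ and $\tau_1\Pi$
therefore have equivalent antecedents and identical consequents, and the
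FLP-reducts of the two sets have the same models. From now on we use
only~$\tau\Pi$.

\section{Main Theorem}\label{sec:theorem}

The vertices of the {\sl predicate dependency graph} of~$\Pi$ are the
predicate symbols that occur in~$\Pi$. For every rule, edges lead from each
predicate symbol of its head to each predicate symbol of its body, including
those inside aggregates. An aggregate literal in a rule is {\sl recursive} if
some predicate symbol of the head of that rule is reachable in this graph from
some predicate symbol of the literal.\footnote{We count every vertex as
reachable from itself. This convention does not affect the definition, because
a predicate symbol shared by the head and the body of a rule carries a loop.}

\medskip\noindent
{\em Main Theorem} \citep{har19}

\noindent
Let $\Pi$ be a program in which all recursive aggregate literals are positive.
Then an interpretation is an FLP-stable model of~$\Pi$ iff it is an FT-stable
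model of~$\Pi$.

\medskip
Under this hypothesis the two reducts can still be satisfied by different
subsets of a model. For instance, the rule
\begin{equation}\label{eq:ex}
q\ar\mathit{count}\{1:\no\ p\}<1
\end{equation}
has no recursion, and its translation amounts to $\neg\neg p\rar q$. For the
model $I=\{p,q\}$, the FLP-reduct is equivalent to $p\rar q$ and the FT-reduct
is equivalent to~$q$. The empty set satisfies the first but not the second.
This is why the proof has to pass from one subset of~$I$ to another.

\section{Main Lemma}\label{sec:lemma}

Let $G\rar H$ be the result of applying $\tau$ to an instance of a rule. Call
an atom {\sl sensitive} in~$G$ if it occurs in the translation of a
non-positive aggregate literal from the body of that instance.

\medskip\noindent
{\em Main Lemma}

\noindent
Let $I\models G$ and $J\subseteq I$. If $I$ and $J$ agree on the atoms that
are sensitive in~$G$, then $J\models G$ iff $J\models G^I$.

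\medskip\noindent
{\em Proof.}
Call a formula $F$ {\sl good} if $F$ and $F^I$ have the same truth value
in~$J$. We make three observations.
\begin{itemize}
\item[(i)] Atoms are good, because $J\subseteq I$. Conjunctions and
disjunctions of good formulas, including~$\bot$, are good.
\item[(ii)] An implication $F_1\rar F_2$ between good formulas is good if $I$
satisfies it, because its reduct is then $F_1^I\rar F_2^I$.
\item[(iii)] If $I$ and $J$ agree on the atoms of~$F$ then $F$ is good,
because each of $F$, $F^I$ then has the same truth value in $J$ as in~$I$, and
in~$I$ their values coincide by~\eqref{eq:basic}.
\end{itemize}
Every conjunctive term of $G$ is true in~$I$. A term that comes from a
symbolic literal is an atom~$a$ or an implication $a\rar\bot$, so it is good
by (i) and~(ii). A term that comes from a positive aggregate literal is a
conjunction~\eqref{eq:tau} of implications, all true in~$I$, whose two sides
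are built from atoms by conjunction and disjunction. It too is good by (i)
and~(ii). The remaining terms are good by~(iii). Hence $G$ is good,
by~(i).\hfill$\square$

\section{Proof of Main Theorem}\label{sec:proof}

For an atom~$a$, let $\rk(a)$ be the number of vertices of the predicate
dependency graph that are reachable from the predicate symbol of~$a$ (zero if
that symbol does not occur in~$\Pi$). This number is finite, since $\Pi$ is
finite. If $G\rar H$ belongs to~$\tau\Pi$, $a$ occurs in~$H$, and $b$ occurs
in~$G$, then
\begin{equation}\label{eq:rank}
\rk(b)\leq\rk(a),\quad\text{with strict inequality if $b$ is sensitive
in~$G$.}
\end{equation}
Indeed, an edge leads from the predicate symbol of~$a$ to that of~$b$, so
whatever is reachable from the latter is reachable from the former. If $b$ is
sensitive then it comes from an aggregate literal that is not positive, and
hence not recursive. In that case the predicate symbol of~$a$ is counted in
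$\rk(a)$ but not in~$\rk(b)$.

By Section~\ref{sec:comparison}, the theorem is a consequence of the following
claim.

\medskip\noindent
{\em Claim.} Let $I$ be a model of~$\tau\Pi$. If a proper subset $J$ of~$I$
satisfies one of the reducts $\FLP(\tau\Pi,I)$, $\FT(\tau\Pi,I)$, then some
proper subset $K$ of~$I$ satisfies both.

\medskip\noindent
{\em Proof.}
Let $n$ be the least rank of an atom in $I\setminus J$, and let
\[
K=J\cup\{a\in I:\rk(a)>n\}.
\]
Then $J\subseteq K\subsetneq I$. The set $J$ agrees with~$I$ on the atoms of
rank less than~$n$, and with~$K$ on the atoms of rank at most~$n$.

Take an active implication $G\rar H$ in~$\tau\Pi$, and suppose that $K$
satisfies $G$ or~$G^I$. By \eqref{eq:flp} and~\eqref{eq:ft}, it is enough to
show that $K\models H$. Since $I$ satisfies both $G$ and $G\rar H$, some
atom~$a$ of~$H$ belongs to~$I$.

\smallskip\noindent
{\em Case 1: $\rk(a)>n$.} Then $a\in K$, so that $K\models H$.

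\smallskip\noindent
{\em Case 2: $\rk(a)\leq n$.} By~\eqref{eq:rank}, $J$ agrees with~$K$ on all
atoms of~$G$. So $J$ also satisfies $G$ or~$G^I$. By~\eqref{eq:rank} again,
$J$ agrees with~$I$ on the atoms that are sensitive in~$G$. So, by Main Lemma,
$J$ satisfies both $G$ and~$G^I$. Whichever reduct $J$ satisfies, it follows
from \eqref{eq:flp} or~\eqref{eq:ft} that $J\models H$. Since $H$ is a
disjunction of atoms and $J\subseteq K$, we conclude that
$K\models H$.\hfill$\square$

\medskip
In example~\eqref{eq:ex}, the ranks of $p$ and $q$ are 1 and~2. For
$I=\{p,q\}$ and $J=\emptyset$ the construction gives $K=\{q\}$, which does
satisfy both reducts.

\section{Related Work}\label{sec:related}

The theorem and its setting are due to \citet{har19}, and theirs is the only
earlier proof of the full statement that we know of. Before that paper, the
two semantics were known to coincide in the absence of aggregates
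\citep{fab04} and in the presence of positive aggregates only
\citep{fer05,fer11}; the latter result was extended by \citet{bar11}. Parts
(i) and~(ii) of the proof of our Main Lemma are an infinitary version of the
comparison of reducts that underlies Ferraris's result.

The function $\rk$ is a level mapping of the kind used to define stratified
programs \citep{apt88} and aggregate-stratified programs \citep{fab08}.
Replacing $J$ by $K$ amounts to shrinking the unfounded set $I\setminus J$ to
its lowest layer. This is a familiar device for checking stability one
component at a time; see \citet{leo97} and, for the FLP semantics,
\citet{eit12}. Harrison and Lifschitz also shrink a set of atoms, in Lemmas 1,
3 and~9 of their appendix, but they do so in the graph on ground atoms of the
rewritten program, and separately for each inclusion. What is new here is that
a single cut, made by predicate rank in $\tau\Pi$ itself, yields a set that
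satisfies both reducts. This makes the normal form, the tightness conditions
and the lemmas about them unnecessary for the theorem.

The main lemma of their paper is a separate result about infinite
propositional programs, with a sufficient condition for each inclusion on its
own. We neither use nor reprove it.

\section{Conclusion}

The agreement between {\sc clingo} and ASP-Core on programs whose recursive
aggregates are positive comes down to two facts. First, on a rule body that is
true in a model, the two reducts can disagree only at subsets that omit an
atom of a non-positive aggregate literal. Second, a counterexample to
minimality can be chosen so that it omits atoms of one rank only, and such
aggregate literals do not mention that rank in the rules that matter.

\end{document}
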